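\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=3pt}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}

\begin{document}
\title{Herding Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given preferences, signals, and a prior, will agents who observe their predecessors end up choosing correctly? With two states, a simple test on the signals settles the matter. We show that with more states no test does. In one ten-state environment with rational payoffs and piecewise-linear signal densities, no algorithm can determine from the prior whether society learns. The rational priors that lead to learning form a $\Pi^0_2$-complete set, so no effective list of sufficient conditions covers all cases of learning, and none covers all cases of herding. In contrast, linear programming decides whether society learns for all priors at once. The difficulty persists under Gaussian noise: with thirteen states and standard normal noise in the plane, the probability of a wrong herd cannot be computed even approximately. The reason is that, near a cascade, the public belief along a herd can carry out any computation.
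\end{abstract}

\section{Introduction}

A society of rational imitators may correct its mistakes, or it may repeat them forever. Telling these two outcomes apart has been a main task of the theory of observational learning since \citet{Banerjee} and \citet{BHW}. Agents move in order, and each sees all earlier actions together with a private signal about a fixed state. The theory seeks an answer to the following question: \emph{which preferences, signals, and priors lead society to the correct action?}

With two states, society learns exactly when private beliefs are unbounded \citep{SS}. With more states, \citet[hereafter KLLR]{KLLR} characterize learning for \emph{all} priors. A society has only one prior, however, and \citet{Chen} shows that the same environment can produce learning from some full-support priors and herding from others. Chen's \emph{escapability} conditions settle the outcome for ordered environments with monotone likelihood ratios. The general problem has remained open.

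We show that it has no effective solution. \emph{Whether society learns from a given prior is undecidable.} We construct a single environment with ten states, finitely many actions, rational payoffs, and a scalar signal with piecewise-linear densities. Every computer program can be translated into a prior for this environment, and society learns from that prior if and only if the program prints infinitely often (Theorem~\ref{thm:main}). For example, there is a rational prior from which society learns if and only if there are infinitely many twin primes. The outcome is the same throughout a neighborhood of each constructed prior.

The theorem also locates the problem exactly: it is $\Pi^0_2$-complete. Learning is defined by a statement of the form ``for every tolerance there is a date at which payoffs are within that tolerance of the first best,'' and neither quantifier can be removed. Thus every effective collection of sufficient conditions for learning misses some cases, and so does every such collection for herding (Corollary~\ref{cor:lists}). KLLR's all-priors question, on the other hand, can be answered in polynomial time for the same class of environments (Proposition~\ref{prop:all}).

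Two ideas drive the result. The first concerns what society learns from conformity. Close to a cascade, the probability that an agent switches to a particular alternative is approximately the positive part of a linear function of the public belief. When she does not switch, the belief moves in proportion to that probability. Each unused action therefore behaves as a neuron, and the herd as a recurrent neural network. The network can compute with geometrically shrinking steps, so that the herd survives an infinite computation with high probability.

The second idea concerns what happens after someone deviates. Learning is a statement about almost every history, so all continuations must be controlled. We let the signal distribution in one state be the average of those in two others. A certain ratio of public beliefs then never rises, whatever agents do. The first deviation lowers this ratio beyond the range in which a wrong cascade is possible.

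Unusual signal distributions are not the source of the difficulty. Suppose that each agent observes the state, a point in the plane, plus standard normal noise. In one such environment, no algorithm can separate priors at which everyone is wrong with probability at least $0.99$ from priors at which society is eventually right with probability at least $0.99$ (Theorem~\ref{thm:gauss}).

\paragraph{Related Literature.}
The closest papers are those on learning with multiple states. \citet{AMF} characterize the signals that yield learning for all preferences. KLLR show that learning holds for all priors if and only if every cascade belief identifies a correct action, and they give the sufficient condition of excludability. In the working-paper version, they conjecture a property that would make the prior irrelevant with two actions. \citet{Chen} refutes this conjecture and provides sufficient conditions for herding. Our results limit how far such conditions can be taken. The environment of Theorem~\ref{thm:main} satisfies every hypothesis of Chen's learning theorem except monotone likelihood ratios. The environment of Theorem~\ref{thm:gauss} belongs to the case that Chen singles out as open, in which escapability fails but its pairwise version holds.

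\citet{HJMR} prove that computing a Bayesian agent's action on a network is PSPACE-hard. Here each agent's problem is elementary given the public belief, and the difficulty lies entirely in predicting the long run. Undecidability is known for planning with a hidden state that evolves over time \citep{MHC} and for replicator dynamics \citep{AFP,Hirota}. In our model the state is fixed, signals are conditionally i.i.d., and agents are identical Bayesians who act once.

We borrow the simulation of machines by piecewise-linear maps from \citet{KCG} and \citet{SiSo}, and the idea of running a simulation on a changing scale from \citet{BBKPT}. What is new is the realization of such maps by equilibrium inference, together with the control of all histories on which the herd breaks.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} states the main theorem and outlines its proof. Section~\ref{sec:irrev} shows how a deviation can be made irreversible, Section~\ref{sec:gauss} treats Gaussian signals, and Section~\ref{sec:disc} discusses what remains open. The remaining proofs are in Appendix~\ref{app}.

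\section{Preliminaries}\label{sec:prelim}

\subsection{The Model}

An \emph{environment} consists of a finite state space $\Omega$, a finite action set $A$, a payoff function $u:A\times\Omega\to\R$, and positive signal densities $f(\cdot\mid\omega)$ on a signal space $S$. Nature draws $\omega$ from a prior $\mu_0$. Agent $t=1,2,\ldots$ sees $a_1,\ldots,a_{t-1}$ and a private signal, and picks $a_t$ to maximize the expectation of $u(a_t,\omega)$. Signals are i.i.d.\ given $\omega$. Equilibria differ only in how agents break ties. The public belief after $t$ actions is $\mu_t$.

\begin{definition}
An environment is \emph{elementary} if its payoffs are rational, $S$ is a finite disjoint union of copies of $(0,1)$, called \emph{pieces}, and on each piece every density is an affine function with rational coefficients.
\end{definition}

Placing the pieces end to end gives a scalar signal with piecewise-linear densities.

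\subsection{Adequate Learning and Herding}

We use the notions of KLLR and \citet{Chen}. An action $a$ is \emph{stationary at} a belief $\mu$ if
\begin{equation}\label{eq:stat}
\sum_\omega\mu(\omega)f(s\mid\omega)\,[u(a,\omega)-u(a',\omega)]\ge0\qquad\text{for all }a'\in A\text{ and a.e. }s.
\end{equation}
A belief is \emph{stationary}, or a cascade belief, if some action is stationary at it. It has \emph{adequate knowledge} if one action is optimal in every state of its support. Write $u^*(\mu)=\sum_\omega\mu(\omega)\max_au(a,\omega)$.

\begin{definition}
There is \emph{adequate learning for $\mu_0$} if $\E[u(a_t,\omega)]\to u^*(\mu_0)$ in every equilibrium. Otherwise there is \emph{herding for $\mu_0$}.
\end{definition}

Parts (i) and (ii) of the next lemma are contained in Lemmas~1 and~2 of \citet{Chen} and their proofs. Part (iii) is the overturning principle of \citet{SS}.

\begin{lemma}\label{lem:known}
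Fix a prior and an equilibrium.
\begin{enumerate}
\item Almost surely, $\mu_t$ converges to $\mu_\infty:=\Pb(\omega\in\cdot\mid a_1,a_2,\ldots)$, and $\mu_\infty$ is stationary.
\item $\E[u(a_t,\omega)]$ is nondecreasing in $t$. It tends to $u^*(\mu_0)$ if and only if $\mu_\infty$ has adequate knowledge almost surely.
\item Almost surely, $a_t$ is optimal at the belief $\mu_t$.
\end{enumerate}
\end{lemma}

For comparison with earlier results, we recall Chen's conditions. \emph{Escapability} holds if, for each action, a signal can make the states where it is suboptimal arbitrarily likely relative to those where it is uniquely optimal. \emph{Pairwise escapability} requires this only for one state of each kind at a time.

\subsection{Computability}

A \emph{program} is a Turing machine that takes no input and has a print instruction. A set is $\Pi^0_2$ if membership can be written as ``for every $k$ there is $t$ such that a decidable condition holds.'' It is \emph{$\Pi^0_2$-complete} if, in addition, every $\Pi^0_2$ set reduces to it by a computable map. We use three standard facts \citep{Soare}. No algorithm decides whether a program ever prints. The programs that print infinitely often form a $\Pi^0_2$-complete set. No algorithm enumerates a $\Pi^0_2$-complete set or its complement.

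\section{The Limits of Characterization}\label{sec:main}

\subsection{Undecidability}

As a benchmark, KLLR's criterion is easy to check.

\begin{proposition}\label{prop:all}
Whether an elementary environment has adequate learning for every prior can be decided in polynomial time.
\end{proposition}

\begin{proof}
By KLLR's Theorem~1, learning fails for some prior if and only if some stationary belief lacks adequate knowledge. Equivalently, some action $a$ is stationary at a belief that gives positive probability to the states where $a$ is suboptimal. The left side of \eqref{eq:stat} is affine in $s$ on each piece, so only the endpoints need to be checked. Maximizing that probability subject to \eqref{eq:stat} is therefore a linear program, one for each $a$.
\end{proof}

Fixing the prior changes the problem completely.

\begin{theorem}\label{thm:main}
There is an elementary environment with ten states in which the set of rational full-support priors with adequate learning is $\Pi^0_2$-complete.

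More precisely, this environment has an action $a^*$ that is suboptimal in every state and has the following property. From a program $P$ and a rational $\varepsilon>0$, one can compute a rational full-support prior such that, for all priors in some neighborhood of it and in every equilibrium:
\begin{enumerate}
\item if $P$ prints infinitely often, expected utility converges to the first best;
\item if $P$ prints finitely often, then with positive probability every agent chooses $a^*$;
\item if $P$ never prints, that probability is at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

In this environment each state has a unique optimal action, each action is optimal on an interval of states, and escapability holds. If likelihood ratios were monotone, Theorem~2 of \citet{Chen} would give learning for every prior. Without that assumption, even partial criteria must leave infinitely many cases unresolved.

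\begin{corollary}\label{cor:lists}
In the environment of Theorem~\ref{thm:main}, an algorithm that lists only rational full-support priors with adequate learning omits infinitely many of them. The same holds for herding.
\end{corollary}

\begin{proof}
Otherwise, adding the omitted priors to the list would enumerate a $\Pi^0_2$-complete set or its complement.
\end{proof}

One such algorithm searches through all proofs in a sound formal system. For any such system there are therefore priors at which society learns, and priors at which it herds, although the system cannot prove it.

\subsection{Proof Sketch of Theorem~\ref{thm:main}}

The prior is close to a cascade belief $\mu^*$ at which a safe action $a^*$ is stationary. Six states, $0,\ldots,5$, are equally likely under $\mu^*$. The five small numbers
\begin{equation}\label{eq:z}
z_i=1-\mu(i)/\mu(0),\qquad i=1,\ldots,5,
\end{equation}
serve as memory. We add alternatives to $a^*$, each of which is chosen only on its own piece of the signal space, with probability approximately proportional to $(w\cdot z)_+$ for some vector $w$. Observing $a^*$ then moves $z$ to
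\[
z+\sum_j(w^j\cdot z)_+\,v^j+O(\|z\|^2).
\]
Payoffs determine the vectors $w^j$, and likelihoods determine the vectors $v^j$. Our construction confines the $w^j$ to a small neighborhood of $(1,\ldots,1)$, but this is enough to simulate a universal machine (Lemma~\ref{lem:net}). The direction of $z$ records the machine's configuration, while its length shrinks geometrically. The quadratic errors are then summable and never corrupt the computation (Lemma~\ref{lem:track}). The probabilities of these deviations are summable too.

A second group of alternatives is used only when the machine prints. At those dates the agent deviates with a fixed probability. This probability is the same in every state, so her failure to deviate does not disturb the memory. The herd thus ends almost surely if and only if the machine prints infinitely often. It remains to ensure that society learns once the herd has ended, which is the subject of the next section.

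\section{Irreversible Deviations}\label{sec:irrev}

Let $\Omega=\{0,\ldots,9\}$, and divide it into the blocks $B_1=\{0,\ldots,5\}$, $B_2=\{6,7,8\}$, and $B_3=\{9\}$. Given $\eta\in(0,1/4)$, consider the following actions.
\begin{itemize}[itemsep=0pt]
\item For $l=1,2,3$, the \emph{guess} $g_l$ pays $1$ on $B_l$ and $0$ elsewhere.
\item For $i\in B_2$, the \emph{hedge} $k_i$ pays $5/6$ in state $i$, $1/3$ in the other states of $B_2$, $1/2$ in state $9$, and $0$ on $B_1$.
\item The action $a^*$ pays $1/2+\eta$ in every state.
\item Finitely many further actions each pay at most $1/2+2\eta$ in every state.
\end{itemize}
Thus $g_l$ is uniquely optimal on $B_l$. We impose two conditions on signals.
\begin{itemize}[itemsep=0pt,leftmargin=3em]
\item[(S1)] $f(\cdot\mid7)=\frac12f(\cdot\mid6)+\frac12f(\cdot\mid8)$.
\item[(S2)] For some $\theta>0$, each block $B_l$ has an \emph{exclusion piece}, on which the density is $\theta s$ for states in $B_l$ and $\theta$ for all other states.
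\end{itemize}
Condition (S2) implies escapability. Define the closed set
\[
\mathcal L=\bigl\{\mu:\ \mu(6)\mu(8)\le\tfrac45\mu(7)^2\bigr\}.
\]

\begin{proposition}\label{prop:irrev}
There is a rational $\eta\in(0,1/4)$ such that the following holds in every environment of this form and every equilibrium. Almost surely, if the public belief ever lies in $\mathcal L$, then $\mu_\infty$ has adequate knowledge.
\end{proposition}

\begin{proof}
Let $\psi_\omega$ be the probability of some action in state $\omega$ at some history. By (S1), $\psi_7=(\psi_6+\psi_8)/2$, so $\psi_6\psi_8\le\psi_7^2$. By Bayes' rule, the public belief never leaves $\mathcal L$. Given Lemma~\ref{lem:known}(i), it suffices to show that every stationary belief $\mu\in\mathcal L$ has adequate knowledge.

Let $a$ be stationary at $\mu$. Sending $s\to0$ on the exclusion piece of $B_l$ in \eqref{eq:stat} gives
\begin{equation}\label{eq:excl}
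\sum_{\omega\notin B_l}\mu(\omega)\,[u(a,\omega)-u(a',\omega)]\ge0\qquad\text{for all }a'\text{ and }l.
\end{equation}
If $a=g_l$, comparison with $a^*$ gives $\mu(B_l)=1$, so $\mu$ has adequate knowledge. If $a$ is a hedge, the same comparison with $l=2$ gives $\mu(B_2)=1$. This is impossible, because $g_2$ is then strictly better after every signal.

Every other action pays at most $1/2+2\eta$. Comparing it in \eqref{eq:excl} with the guesses and the hedges gives
\begin{align*}
\mu(B_l)&\le(\tfrac12+2\eta)\,[\mu(B_l)+\mu(B_{l'})] &&(l\ne l'),\\
\tfrac12\mu(i)+\tfrac13\mu(B_2)+\tfrac12\mu(B_3)&\le(\tfrac12+2\eta)\,[\mu(B_2)+\mu(B_3)] &&(i\in B_2).
\end{align*}
These inequalities define compact sets $\mathcal C_\eta$ that decrease to $\mathcal C_0$ as $\eta\downarrow0$. On $\mathcal C_0$, each block has probability $1/3$ and $\mu(6)=\mu(7)=\mu(8)=1/9$. Hence $\mathcal C_0\cap\mathcal L=\varnothing$, and by compactness $\mathcal C_\eta\cap\mathcal L=\varnothing$ for small $\eta$.
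\end{proof}

In our construction, $\mu(6)\mu(8)/\mu(7)^2$ stays close to one along the herd. The first deviation multiplies it by $3/4$ and so moves the public belief into $\mathcal L$.

\section{Application to Gaussian Signals}\label{sec:gauss}

Call an environment \emph{Gaussian} if $\Omega\subset\mathbb Z^2$ and each signal equals the state plus standard normal noise in $\R^2$. Translates of the normal density are linearly independent, so nothing like (S1) is available. A herd can nevertheless compute.

\begin{theorem}\label{thm:gauss}
For every $\varepsilon>0$ there is a Gaussian environment with thirteen states, finitely many actions, and computable payoffs that has the following property. From a program $P$ one can compute a rational full-support prior such that, in every equilibrium:
\begin{enumerate}
\item if $P$ never prints, then with probability at least $1-\varepsilon$ all agents take the same suboptimal action;
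\item if $P$ prints, then with probability at least $1-\varepsilon$ all but finitely many agents take the optimal action.
\end{enumerate}
In this environment pairwise escapability holds and escapability fails.
\end{theorem}

Taking $\varepsilon=1/10$ gives a fixed Gaussian environment in which no algorithm can compute, from the prior, the probability of a permanent wrong herd to within $1/3$.

The dimension of the signal matters for the proof. When an alternative first becomes attractive, the signals that induce it form a small ellipse. The axes of the ellipse are of order $\sqrt{w\cdot z}$, so in the plane its area is proportional to $(w\cdot z)_+$, as the simulation requires. The location of the ellipse determines what society infers when the alternative is not chosen. When the machine prints, the memory stops shrinking, and a deviation becomes very likely. That deviation is strong evidence against two distant states on which the herd depends.

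\section{Discussion}\label{sec:disc}

A theory that predicts learning from a given prior must restrict the environment, as Chen's monotone framework does. Normal noise alone is not a sufficient restriction for quantitative predictions. Nor can simulation replace theory. In our constructions the wrong herd persists with high probability until the program first prints, and that date has no computable bound.

The results have limits. The action sets are finite but large. Payoffs are tuned to the signals, and the robustness in Theorem~\ref{thm:main} is with respect to the prior only. Theorem~\ref{thm:gauss} concerns the probability of herding, and we do not know whether learning with probability one is decidable for Gaussian signals. The cases of three to nine states, of two actions, and of scalar Gaussian signals also remain open.

\appendix
\section{Omitted Proofs}\label{app}

Throughout, $\|\cdot\|$ is the maximum norm, $\e_1,\ldots,\e_5$ is the standard basis of $\R^5$, and $\one=(1,\ldots,1)\in\R^5$.

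\subsection{Simulating a Machine}

A \emph{two-counter machine} has instructions $q\in\{1,\ldots,Q\}$ and counters $c_1,c_2\in\{0,1,2,\ldots\}$. Each instruction tests one designated counter for zero. The \emph{mode} of a configuration $(q,c_1,c_2)$ consists of $q$ and the outcome of this test. One step adds to the configuration a vector that depends only on its mode, and it changes $c_1+c_2$ by at most one.

Such machines simulate Turing machines step by step \citep[Chapter~14]{Minsky}. Applying this to a universal Turing machine gives a computable map $P\mapsto n(P)$ and two machines whose runs from $(1,n(P),0)$ are infinite and behave as follows.
\begin{itemize}[itemsep=0pt]
\item \emph{Machine I} visits instruction $Q$ once for each time that $P$ prints.
\item \emph{Machine II} never visits $Q$ if $P$ never prints. Otherwise it empties both counters, moves to $(Q,0,0)$, and stays there.
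\end{itemize}
If $P$ halts, the simulation idles at an instruction other than $Q$.

The \emph{code} of a configuration is
\[
x=(1,\ q,\ c_1,\ c_2,\ -1-q-c_1-c_2),\qquad\text{so that }\one\cdot x=0 .
\]
In mode $m$, one step adds a fixed vector $d(m)$ to the code. We say that $z\in\R^5$ \emph{encodes $x$ with precision $r$} if $z=\rho(x+\xi)$, where $\rho>0$ is the first coordinate of $z$ and $\|\xi\|\le r$. We call $\rho$ the \emph{scale}.

\begin{lemma}\label{lem:net}
For each machine there is an integer $J$ with the following property. For every neighborhood $W\subset(0,\infty)^5$ of $\one$, there are rational vectors $w^1,\ldots,w^J\in W$ and a rational $r\in(0,1)$ such that:
\begin{enumerate}
\item If $z$ encodes a configuration with precision $r$ and scale $\rho$, then $w^1\cdot z\ge r\rho$. Moreover, $w^2\cdot z$ is positive if the instruction is $Q$ and negative otherwise.
\item For any rational vectors $\Delta(m)$, one for each mode, there are rational vectors $v^1,\ldots,v^J$ such that
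\[
N(z):=\sum_{j=1}^J(w^j\cdot z)_+\,v^j=-\tfrac12z+\rho\,\Delta(m)
\]
whenever $z$ encodes a configuration of mode $m$ with precision $r$ and scale $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following pairs $(\ell,\ell')$ of integer vectors:
\[
(\e_1+\e_i,\ \e_1)\ \ (i\le4),\qquad(\e_1-\e_5,\ \e_1),\qquad(3y+2\e_1,\ 3y+\e_1).
\]
Here $y$ ranges over $\e_2-q'\e_1$, $\e_2-Q\e_3-q'\e_1$, and $\e_2-Q\e_4-q'\e_1$ for $1\le q'\le Q+1$. For every code $x$ and every pair, $\ell\cdot x$ and $\ell'\cdot x$ are nonzero integers of the same sign. The sign is positive for the first two kinds of pair. For the third kind it is positive exactly when $y\cdot x\ge0$.

List the vectors that appear as $\ell^1,\ldots,\ell^J$, with $\ell^1=\e_1$ and $\ell^2=3(\e_2-Q\e_1)+\e_1$. Take a rational $\kappa\in(0,1)$ so small that $w^j:=\one+\kappa\ell^j\in W$ for all $j$. Take a rational $r\in(0,\kappa/2]$ with $r\sum_iw^j_i\le\kappa/2$ for all $j$. If $z=\rho(x+\xi)$ with $\|\xi\|\le r$, then $\one\cdot x=0$ gives
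\[
w^j\cdot z=\rho\,(\kappa\,\ell^j\cdot x+w^j\cdot\xi).
\]
This has the sign of $\ell^j\cdot x$ and absolute value at least $\kappa\rho/2$, which proves (i).

For a pair $(\ell,\ell')$ with corresponding vectors $(w,w')$, it follows that
\[
(w\cdot z)_+-(w'\cdot z)_+=\kappa\,[(\ell-\ell')\cdot z]\;1\{\ell\cdot x>0\}.
\]
So each coordinate $z_i$ and each function $\rho\,1\{y\cdot x\ge0\}$ is a rational linear combination of the functions $(w^j\cdot z)_+$. For $1\le q'\le Q$,
\begin{align*}
1\{q=q'\}&=1\{q\ge q'\}-1\{q\ge q'+1\},\\
1\{q=q',\ c_i=0\}&=1\{q-Qc_i\ge q'\}-1\{q-Qc_i\ge q'+1\}.
\end{align*}
Hence $\rho$ times the indicator of any mode is also such a combination. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:track}
Fix a machine and rational numbers $r\in(0,1)$ and $C\ge1$. Let $x^0,x^1,\ldots$ be the codes along the run from $(1,n,0)$. From $n$ and a rational $\delta>0$ one can compute a rational $\bar\rho>0$ with the following property. Suppose that $z^0$ encodes $x^0$ with precision $r/2$ and scale below $\bar\rho$. Suppose also that, for all $t<T$,
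\begin{equation}\label{eq:rec}
\bigl\|z^{t+1}-\lambda_t\,[z^t+\rho_t(x^{t+1}-x^t)]\bigr\|\le C\|z^t\|^2,
\end{equation}
where $\lambda_t\in[1/4,1/2]$ and $\rho_t$ is the first coordinate of $z^t$. Then, for all $t\le T$, $z^t$ encodes $x^t$ with precision $r$ and $\rho_t\le(5/8)^t\rho_0$. Moreover, $\sum_{t\le T}\|z^t\|\le\delta$.
\end{lemma}

\begin{proof}
Let $Y_t=Q+n+t+3$, which bounds both $\|x^t\|+1$ and $\|x^{t+1}\|+1$. Choose $\bar\rho$ so that
\[
16C\bar\rho\sum_{t\ge0}(5/8)^tY_t^3\le\min\{r/2,\delta\}.
\]
Suppose that the claims hold up to $t<T$, and write $z^t=\rho_t(x^t+\xi^t)$. By \eqref{eq:rec},
\[
z^{t+1}=\lambda_t\rho_t(x^{t+1}+\xi^t)+\zeta,\qquad\|\zeta\|\le C\rho_t^2Y_t^2\le\rho_t/8 .
\]
Thus $\rho_{t+1}=\lambda_t\rho_t+\zeta_1\in[\rho_t/8,\,5\rho_t/8]$, and
\[
\|\xi^{t+1}-\xi^t\|=\frac{\|\zeta-\zeta_1(x^{t+1}+\xi^t)\|}{\rho_{t+1}}\le16C\rho_tY_t^3 .
\]
These increments sum to at most $r/2$, so $\|\xi^{t+1}\|\le r$. This completes the induction. Finally, $\sum_t\|z^t\|\le\sum_t\rho_tY_t\le\delta$.
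\end{proof}

\subsection{Theorem~\ref{thm:main}}

We use Machine I, the integer $J$ of Lemma~\ref{lem:net}, and the constant $\eta$ of Proposition~\ref{prop:irrev}. We construct an environment of the form described in Section~\ref{sec:irrev}. Let
\[
\mu^*=\tfrac1{18}(1,1,1,1,1,1,2,2,2,6),
\]
which gives each block probability $1/3$.

\paragraph{Step 1: Likelihood vectors.}
Let $\Gamma=\{p\in(0,\infty)^5:\prod_ip_i=1/32\}$. Call six points $p^0,\ldots,p^5\in\Gamma$ \emph{spanning} if $p^1-\one,\ldots,p^5-\one$ form a basis of $\R^5$ in which $p^0-\one$ has negative coordinates. A combination of the vectors $p^l-\one$ with positive coefficients then vanishes. Every vector is therefore a combination of them with arbitrarily large positive coefficients, which can be taken rational when the data are rational.

The points $p^0=\frac12\one$ and $p^l=\frac14\one+\frac{31}4\e_l$ are spanning, since the vectors $p^l-\one$ with $l\ge1$ are independent and sum to $4\cdot\one$. Spanning is an open condition, and rational points are dense in $\Gamma$. We can thus choose pairwise disjoint spanning sets $\Gamma_1,\ldots,\Gamma_J,\Gamma_+,\Gamma_-$ of rational points. On each of $\Gamma_+$ and $\Gamma_-$, choose rational weights $\beta_p>0$ with $\sum\beta_p=1$ and $\sum\beta_p\,p=\one$.

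For $p\in\Gamma$, put $\bar p=(1+\sum_ip_i)/6>1/6$ and define two vectors indexed by the states $0,\ldots,9$:
\[
F^\pm(p)=\bigl(1,\ p_1,\ldots,p_5,\ (1\pm\tfrac12)\bar p,\ \bar p,\ (1\mp\tfrac12)\bar p,\ \bar p\bigr).
\]

\paragraph{Step 2: Signals.}
Besides the three exclusion pieces of (S2), the signal space has the following pieces.
\begin{itemize}[itemsep=0pt]
\item Each $p\in\Gamma_1\cup\cdots\cup\Gamma_J$ has a \emph{gate piece}. Its density vector is $\theta F^+(p)$, except that the density in state $1$ is $\theta(p_1+\alpha_ps)$. The slope $\alpha_p\in(0,1]$ is chosen in Step~4.
\item Each $p\in\Gamma_\pm$ has a \emph{print piece}, with constant density vector $\theta\beta_pF^\pm(p)$.
\item One \emph{residual piece} has constant densities that bring the total mass to one in each state.
\end{itemize}
Fix a rational $\theta\in(0,1/6]$ so small that the residual densities lie in $[3/4,1]$ for every choice of slopes. Condition (S1) holds on all pieces. By the choice of $\beta_p$, the twelve print pieces together have probability $2\theta$ in every state.

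\paragraph{Step 3: Actions.}
For a signal $s$, let $p'(s)=(f(s\mid i)/f(s\mid0))_{i=1}^5$. Fix a chosen point $p$ and a signal $s$ outside its piece. Then $p'(s)\ge p''$ coordinatewise, where $p''$ is another chosen point or $\frac34\one$. Since $p''\ne p$ and $\prod_ip''_i\ge\prod_ip_i$, the inequality of arithmetic and geometric means gives $\sum_ip''_i/p_i>5$. There are finitely many pairs $(p,p'')$, so there is a neighborhood $W\subset(0,\infty)^5$ of $\one$ such that
\begin{equation}\label{eq:expose}
\sum_iw_i\,(1-p''_i/p_i)<0\qquad\text{for all such pairs and all }w\in W.
\end{equation}

Apply Lemma~\ref{lem:net} to $W$. Associate the vector $w=w^j$ with each $p\in\Gamma_j$, and $w=w^2$ with each $p\in\Gamma_\pm$. For each chosen point $p$, add an action $b_p$ with
\[
u(b_p,\omega)-u(a^*,\omega)=\eta'\times
\begin{cases}\sum_iw_i,&\omega=0,\\-w_i/p_i,&\omega=i\in\{1,\ldots,5\},\\0,&\omega\ge6.\end{cases}
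\]
Here $\eta'>0$ is rational and small enough that these differences are at most $\eta$. With $z$ as in \eqref{eq:z}, the gain from $b_p$ over $a^*$ after signal $s$ has the sign of
\begin{equation}\label{eq:gain}
\sum_iw_i\,\bigl[1-(1-z_i)\,p'_i(s)/p_i\bigr].
\end{equation}

\paragraph{Step 4: Slopes.}
Let $\gamma(m)=1/(1-2\theta)$ if the instruction of mode $m$ is $Q$, and $\gamma(m)=1$ otherwise. Put
\[
\lambda(m)=1-\gamma(m)/2\in[\tfrac14,\tfrac12],\qquad\Delta(m)=\lambda(m)\,d(m)/\gamma(m).
\]
Lemma~\ref{lem:net}(ii) supplies vectors $v^j$. Since $\Gamma_j$ is spanning, there are rational numbers $c_p\ge\theta p_1/w^j_1$ with $\sum_{p\in\Gamma_j}c_p(p-\one)=v^j$. Set $\alpha_p=\theta p_1/(w^j_1c_p)$. This completes the environment, which is elementary and does not depend on $P$ or $\varepsilon$.

\paragraph{Step 5: Updating near $\mu^*$.}
At $\mu^*$, no guess or hedge has expected payoff above $1/2$ after any signal. There are three cases to check.
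\begin{itemize}[itemsep=0pt]
\item On an exclusion piece, each block has posterior probability at most $1/2$. The posterior is uniform within $B_2$, so a hedge pays half the probability of $B_2\cup B_3$.
\item On a gate or print piece, the block probabilities are proportional to $(\bar p+\alpha_ps/6,\bar p,\bar p)$, where $\alpha_p:=0$ for print pieces. Each is at most $1/2$, and a hedge pays at most $(5/6+1/2)/3=4/9$.
\item On the residual piece, each block has probability at most $2/5$. A hedge pays $1/3$ at $\mu^*$, and hence at most $4/9$ at the posterior.
\end{itemize}
The posterior is continuous in the public belief at $\mu^*$, uniformly in $s$, because the densities are bounded and $\sum_\omega\mu^*(\omega)f(s\mid\omega)$ is bounded away from zero. Since $a^*$ pays $1/2+\eta$, guesses and hedges are never chosen when the public belief lies in a small neighborhood $\mathcal V$ of $\mu^*$. By \eqref{eq:expose} and \eqref{eq:gain}, we can shrink $\mathcal V$ so that each $b_p$ is strictly worse than $a^*$ outside its own piece. We also require $\mu(6)\mu(8)\le\frac{16}{15}\mu(7)^2$ on $\mathcal V$.

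Let $\mu\in\mathcal V$, and suppose that $z$ encodes a configuration of mode $m$ with precision $r$ and scale $\rho$. On the print piece of $p$, \eqref{eq:gain} equals $w^2\cdot z$. So the agent deviates on all print pieces if the instruction is $Q$, and on none otherwise. On the gate piece of $p\in\Gamma_j$, \eqref{eq:gain} equals $w^j\cdot z-w^j_1(1-z_1)\alpha_ps/p_1$. The agent therefore chooses $b_p$ when
\[
s<\frac{c_p\,(w^j\cdot z)_+}{\theta(1-z_1)},
\]
a cutoff below one if $\mathcal V$ is small. Ties have probability zero, so this describes every equilibrium.

The probability of a deviation on a gate piece in state $\omega$ is thus
\[
H(\omega)=\sum_{j=1}^J\sum_{p\in\Gamma_j}c_p\,(w^j\cdot z)_+\,F^+_\omega(p)+O(\|z\|^2).
\]
In particular, $H(i)-H(0)=N_i(z)+O(\|z\|^2)$ for $i=1,\ldots,5$. The probability of $a^*$ is $[1-\gamma H(\omega)]/\gamma$, where $\gamma=\gamma(m)$. After $a^*$ is observed, Bayes' rule gives $1-z'_i=(1-z_i)[1-\gamma H(i)]/[1-\gamma H(0)]$. Hence
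\begin{equation}\label{eq:update}
z'=z+\gamma N(z)+O(\|z\|^2)=\lambda(m)\,[z+\rho\,d(m)]+O(\|z\|^2).
\end{equation}
After shrinking $\mathcal V$ once more, fix a rational $C\ge1$ such that the error in \eqref{eq:update} is at most $C\|z\|^2$ and $\gamma H(\omega)\le C\|z\|$ for all $\omega$.

\paragraph{Step 6: The prior.}
Fix an open neighborhood $\mathcal V'$ of $\mu^*$ and a rational $\delta_0\in(0,1/(2C)]$ with two properties. First, if the coordinates of a belief in $\mathcal V'$ are multiplied by factors in $[1-C\delta_0,1]$ and renormalized, the result lies in $\mathcal V$. Second, whenever $\|z\|\le\delta_0$, the belief proportional to
\begin{equation}\label{eq:prior}
(1,\ 1-z_1,\ldots,1-z_5,\ 2,2,2,6)
\end{equation}
lies in $\mathcal V'$. These constants do not depend on $P$ or $\varepsilon$.

Given $P$ and $\varepsilon$, let $\delta=\min\{\delta_0,\varepsilon/C\}$, and compute $\bar\rho$ from Lemma~\ref{lem:track} with $n=n(P)$. The required prior is \eqref{eq:prior} with $z=\frac12\bar\rho\,x^0$. Every prior $\mu_0$ close enough to it lies in $\mathcal V'$, and its vector $z^0$ encodes $x^0$ with precision $r/2$ and scale below $\bar\rho$.

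Fix such a prior and follow the history $(a^*,a^*,\ldots)$. Suppose that Step~5 applies at the dates $t<T$, with $z^t$ encoding $x^t$. Then \eqref{eq:update} gives \eqref{eq:rec} at these dates. By Lemma~\ref{lem:track}, $z^T$ encodes $x^T$ and $\sum_{t\le T}\|z^t\|\le\delta$. Moreover, $\mu_T(\omega)$ is proportional to $\mu_0(\omega)\prod_{t<T}[1-\gamma_tH_t(\omega)]$, and this product lies in $[1-C\delta,1]$. Thus $\mu_T\in\mathcal V$, and Step~5 applies at $T$. By induction, it applies at all dates.

Let $n_T$ be the number of visits to $Q$ among $x^0,\ldots,x^{T-1}$. In every state,
\[
(1-C\delta)(1-2\theta)^{n_T}\le\Pb(a_1=\cdots=a_T=a^*\mid\omega)\le(1-2\theta)^{n_T}.
\]
The lower bound proves (ii) and (iii).

If $P$ prints infinitely often, the upper bound shows that some agent deviates almost surely. The first deviation occurs at a belief in $\mathcal V$. It is an action $b_p$ chosen only on its own piece, where the densities in states $6,7,8$ are proportional to $(\frac32,1,\frac12)$ or $(\frac12,1,\frac32)$. The next public belief therefore has $\mu(6)\mu(8)/\mu(7)^2\le\frac34\cdot\frac{16}{15}=\frac45$ and lies in $\mathcal L$. Proposition~\ref{prop:irrev} and Lemma~\ref{lem:known}(ii) prove (i). Parts (i) and (ii) reduce a $\Pi^0_2$-complete set to the set of rational full-support priors with adequate learning.

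\paragraph{Step 7: Membership in $\Pi^0_2$.}
This step applies to every elementary environment. Let $\mathcal K$ be the set of matrices $\psi(a,\omega)=\int\sigma(a\mid s)f(s\mid\omega)\,ds$ induced by measurable randomized rules $\sigma$. It is convex, and it is compact because the set of rules is weak-$*$ compact. Its support function is
\[
V(c)=\int\max_a\sum_\omega c(a,\omega)f(s\mid\omega)\,ds .
\]
On each piece, the maximum is attained by a rule that is constant on each of at most $|A|$ intervals. So $V(c)$ is the maximum, over cut points and finitely many assignments of actions, of a polynomial with rational coefficients. Hence $V$ is first-order definable in the ordered field of real numbers, and so is $\mathcal K=\{\psi:c\cdot\psi\le V(c)\text{ for all }c\}$.

Describe a strategy profile by a matrix $\psi_h\in\mathcal K$ for each finite history $h$. Then $\Pb(h\mid\omega)$ is a product of entries of earlier matrices. Put $c_h(a,\omega)=\mu_0(\omega)\Pb(h\mid\omega)u(a,\omega)$. The profile is an equilibrium if and only if $c_h\cdot\psi_h=V(c_h)$ for all $h$. Equilibria thus form a compact set in the product topology. On this set, the expected utility $U_t=\sum_{|h|=t-1}c_h\cdot\psi_h$ of agent $t$ is continuous, and it is nondecreasing in $t$.

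By Dini's theorem, learning is adequate for $\mu_0$ if and only if for every $k$ there is $t$ such that
\[
U_t>u^*(\mu_0)-1/k\quad\text{in every equilibrium.}
\]
Any solution of the equilibrium conditions for $|h|<t$ extends to an equilibrium, so the displayed statement involves only finitely many real variables. For rational $\mu_0$ it is a first-order sentence about the ordered field of real numbers, and such sentences are decidable \citep{Tarski}. \qed

\subsection{Theorem~\ref{thm:gauss}}

Let $\phi$ be the standard normal density on $\R^2$, and let $\omega^i=(1,i)$ for $i=1,\ldots,5$. Define $\Phi:\R^2\to\R^5$ by
\[
\Phi_i(\sigma)=\phi(\sigma-\omega^i)+\phi(\sigma+\omega^i)-2\phi(\sigma).
\]
We can no longer adjust the signal densities. The next lemma lets us adjust the locations of deviations instead.

\begin{lemma}\label{lem:sites}
For every computable $v\in\R^5$ and every finite $Z\subset\R^2$, there are $n\ge1$ and computable points $\sigma_1,\ldots,\sigma_n$ such that $\sum_l\Phi(\sigma_l)=v$ and the $2n$ points $\pm\sigma_l$ are distinct and lie outside $Z$.
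\end{lemma}

\begin{proof}
Translates of $\phi$ are linearly independent. For $\ell\ne0$, the function $\ell\cdot\Phi$ is therefore nonzero. Its integral is zero, so it takes both signs. This has two consequences. First, finitely many values of $\Phi$ generate $\R^5$ as a convex cone. Rounding coefficients shows that every vector is within a fixed distance $K$ of a finite sum of values of $\Phi$. Second, the partial derivatives of $\Phi$, taken at all points, span $\R^5$. So $\Psi(\sigma_1,\ldots,\sigma_5)=\sum_{l\le5}\Phi(\sigma_l)$ has a surjective derivative on some nonempty open set $O$, and $\Psi(O)$ contains a ball with some center $v^\circ$ and radius $r^\circ$.

Take an integer $k\ge3$ with $kr^\circ>K$. Write $v-kv^\circ$ as a sum of values of $\Phi$ plus a vector $y$ with $\|y\|\le K$. Since $v^\circ+y/k\in\Psi(O)$, we obtain a solution of $\sum_l\Phi(\sigma_l)=v$ that contains $k$ groups of five points, each group belonging to $O$.

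By the implicit function theorem, any one group can offset small changes in the points outside it. Each forbidden coincidence has the form $\sigma_l=\pm\sigma_{l'}$ with $l\ne l'$, or $\pm\sigma_l\in Z\cup\{0\}$. It involves at most two points and hence misses some group. An arbitrarily small move within the solution set therefore removes it without creating another. Remove the coincidences one at a time.

Finally, select five coordinates with an invertible Jacobian, move all the others to nearby rational values, and solve for the selected five. They form an isolated zero of a computable function and are therefore computable.
\end{proof}

\paragraph{Step 1: The environment.}
Apply Lemma~\ref{lem:net} to Machine II with $W=(0,\infty)^5$. Let $x^*$ be the code of $(Q,0,0)$. Take $\Delta(m)=x^*/2$ if the instruction of $m$ is $Q$, and $\Delta(m)=d(m)/2$ otherwise. This gives $r$ and vectors $w^j,v^j$. Put
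\[
G_j=\sum_{i=1}^5w^j_i\,\omega^i(\omega^i)^{\top},\qquad\kappa_j=2\pi/\sqrt{\det G_j}.
\]
Each $G_j$ is positive definite. Lemma~\ref{lem:sites} gives nonempty finite sets $\Sigma_j\subset\R^2$ with $\kappa_j\sum_{\sigma\in\Sigma_j}\Phi(\sigma)=v^j$, such that the $2J$ sets $\pm\Sigma_j$ are pairwise disjoint. We call the points of these sets \emph{sites}.

We may assume that $\varepsilon\in(0,1)$ is rational. Choose an integer $L\ge1$ and then a rational $\tau\in(0,1)$ such that
\begin{equation}\label{eq:Ltau}
e^{-L}+\frac{\tau(2L+22)}{1-\tau}\le\frac\varepsilon2 .
\end{equation}
Let $\omega^6=(D,0)$, where the integer $D\ge2$ is so large that $\phi(s\pm\omega^6)\le\tau\phi(s)$ for all $s$ within distance one of a site. The states are $0,\pm\omega^1,\ldots,\pm\omega^6$. The actions are $a^*$, $g$, and one action $b_\sigma$ for each site $\sigma\in\pm\Sigma_j$, with payoffs
\[
\begin{array}{c|ccc}
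&0&\pm\omega^i\ \ (i\le5)&\pm\omega^6\\\hline
a^*&0&0&0\\
g&1&-\tau&-e^{D^2/2}\\
b_\sigma&2\eta\sum_iw^j_i/\phi(\sigma)&-\eta\,w^j_i/\phi(\sigma\mp\omega^i)&0
\end{array}
\]
Here $\eta>0$ is rational and small enough that $u(b_\sigma,0)\le\tau$ for every site. Thus $g$ is uniquely optimal in state $0$.

Pairwise escapability holds because all pairwise likelihood ratios are unbounded. Escapability fails because $a^*$ is uniquely optimal at $\pm\omega^1$, while $\phi(s)/[\phi(s-\omega^1)+\phi(s+\omega^1)]$ is bounded.

We first prove (i) and (ii) conditional on state $0$, with $\varepsilon/2$ in place of $\varepsilon$.

\paragraph{Step 2: Updating.}
Consider a belief with weights proportional to $1$ on state $0$, $1-z_i$ on each of $\pm\omega^i$ for $i\le5$, and $\Lambda\ge1$ on each of $\pm\omega^6$. The gain from $g$ over $a^*$ after signal $s$ is at most a positive multiple of $1-2\Lambda\cosh(\omega^6\cdot s)<0$. So $g$ is not chosen.

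Let $\sigma\in\pm\Sigma_j$. The ratio $\phi(\sigma+y-\omega)/\phi(\sigma-\omega)$ equals $e^{\omega\cdot y}$ times a factor that does not depend on $\omega$. Hence $b_\sigma$ is strictly better than $a^*$ at the signal $\sigma+y$ exactly when $y$ belongs to
\[
E_j(z)=\Bigl\{y:\ \sum_{i=1}^5w^j_i(1-z_i)\,[\cosh(\omega^i\cdot y)-1]<w^j\cdot z\Bigr\}.
\]
Ties have probability zero. For small $z$, the inequality $\cosh t-1\ge t^2/2$ shows that $E_j(z)$ lies within distance $O(\|z\|^{1/2})$ of the origin. At such distances the sum equals $\frac12y^\top G_jy\,(1+O(\|z\|))$. Comparison with two ellipses shows that $E_j(z)$ has area $\kappa_j(w^j\cdot z)_+(1+O(\|z\|))$.

The set $E_j(z)$ is symmetric about the origin, so the linear term in the expansion of $\phi$ integrates to zero over it. The probability of $\sigma+E_j(z)$ in state $\omega$ is therefore
\begin{equation}\label{eq:ellipse}
\kappa_j\,(w^j\cdot z)_+\,\phi(\sigma-\omega)\,(1+O(\|z\|)).
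\end{equation}
For small $z$, these regions are disjoint and lie within distance one of their sites. Their union is symmetric about the origin. So the total probability $H(\omega)$ of a deviation satisfies $H(\omega)=H(-\omega)$, and
\[
H(\omega^i)-H(0)=N_i(z)+O(\|z\|^2)\quad(i\le5),\qquad H(\omega^6)\le\tau H(0).
\]
After $a^*$ is observed, the belief thus has the same form, with $\Lambda'\ge\Lambda$.

Consequently, there are rational constants $\delta_0,c\in(0,1)$ and $C\ge1$ such that, whenever $\|z\|\le\delta_0$ and $z$ encodes a configuration with precision $r$ and scale $\rho$,
\begin{equation}\label{eq:gupdate}
\|z'-z-N(z)\|\le C\|z\|^2,\qquad c\rho\le H(0)\le C\|z\| .
\end{equation}
The lower bound follows from \eqref{eq:ellipse} with $j=1$ and Lemma~\ref{lem:net}(i).

Suppose in particular that $z=\rho(x^*+\xi)$ with $\|\xi\|\le r$. Then $z+N(z)=\rho(x^*+\xi/2)$, and the error in \eqref{eq:gupdate} is $O(\rho^2)$. So there are rational constants $\rho^\dagger,C'>0$ such that, if $\rho\le\rho^\dagger$, then $\|z\|\le\delta_0$, the vector $z'$ again encodes $x^*$ with precision $r$, and its scale satisfies
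\begin{equation}\label{eq:hold}
|\log\rho'-\log\rho|\le C'\rho .
\end{equation}

\paragraph{Step 3: The herd.}
Given $P$, compute $\bar\rho$ from Lemma~\ref{lem:track} with $n=n(P)$ and $\delta=\min\{\delta_0,\varepsilon/(2C)\}$. Choose a positive rational $\rho_0<\min\{\bar\rho,\ \rho^\dagger e^{-C'L/c}\}$. Take the prior with $z^0=\rho_0x^0$ and $\Lambda=1$, and follow the history $(a^*,a^*,\ldots)$.

Until the machine reaches $Q$, \eqref{eq:gupdate} gives \eqref{eq:rec} with $\lambda_t=1/2$. By induction and Lemma~\ref{lem:track}, $z^t$ encodes $x^t$ up to and including that date, and the norms $\|z^t\|$ at these dates sum to at most $\delta$. If $P$ never prints, then $\sum_tH_t(0)\le C\delta\le\varepsilon/2$. This proves (i) conditional on state $0$.

Suppose that $P$ prints, and let $T$ be the date at which the machine reaches $Q$. Then $\rho_T\le\rho_0$. Let $T'\le\infty$ be the first later date with $\rho_{T'}>\rho^\dagger$. If $T'$ is finite, \eqref{eq:hold} gives
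\[
\sum_{T\le t<T'}\rho_t\ge\frac1{C'}\log\frac{\rho^\dagger}{\rho_0}>\frac Lc .
\]
If $T'$ is infinite, the sum diverges. Otherwise \eqref{eq:hold} would keep $\rho_t$ bounded away from zero, contradicting summability.

In both cases, \eqref{eq:gupdate} shows that there is a first finite date $t^*\le T'$ with $\sum_{t<t^*}H_t(0)\ge L$. This sum is at most $L+1$. Let $\mathcal E$ be the event that one of the first $t^*$ agents deviates from $a^*$. Then
\begin{equation}\label{eq:E}
\Pb(\mathcal E\mid0)\ge1-e^{-L},\qquad\Pb(\mathcal E\mid\pm\omega^6)\le\tau(L+1).
\end{equation}

\paragraph{Step 4: After the herd.}
Let $\mathcal F$ be the event that an action other than $g$ is stationary at $\mu_\infty$. By continuity, that action satisfies \eqref{eq:stat} at every signal. Comparing it with $g$ at $s=0$, and using $\phi(\omega^i)\le\phi(0)$ and $e^{D^2/2}\phi(\omega^6)=\phi(0)$, we obtain on $\mathcal F$
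\[
(1-\tau)\mu_\infty(0)\le\tau\sum_{i=1}^5\bigl[\mu_\infty(\omega^i)+\mu_\infty(-\omega^i)\bigr]+\mu_\infty(\omega^6)+\mu_\infty(-\omega^6).
\]
Integrate this inequality over $\mathcal E\cap\mathcal F$. That event is determined by the actions, so the integral of $\mu_\infty(\omega)$ is $\mu_0(\omega)\Pb(\mathcal E\cap\mathcal F\mid\omega)$. The prior satisfies $\mu_0(\pm\omega^i)\le2\mu_0(0)$ and $\mu_0(\pm\omega^6)=\mu_0(0)$. With \eqref{eq:E}, this gives
\[
(1-\tau)\,\Pb(\mathcal E\cap\mathcal F\mid0)\le20\tau+2\tau(L+1).
\]
By \eqref{eq:Ltau} and \eqref{eq:E}, $\Pb(\mathcal F\mid0)\le\varepsilon/2$.

Outside $\mathcal F$, Lemma~\ref{lem:known}(i) implies that $g$ is almost surely stationary at $\mu_\infty$. It is then uniquely optimal at $\mu_\infty$. Indeed, an action that ties with $g$ on average and is never better after a signal ties with it after almost every signal, and so would be stationary too. Thus $g$ is uniquely optimal at $\mu_t$ for all large $t$. By Lemma~\ref{lem:known}(iii), all but finitely many agents choose $g$. This proves (ii) conditional on state $0$.

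\paragraph{Step 5: Reweighting.}
Fix an integer $K\ge44/\varepsilon$. Multiply the prior weight of state $0$ by $K$, and divide all payoffs in state $0$ by $K$. The products $\mu_0(\omega)u(a,\omega)$ change only by a common factor. Hence the equilibria, and the distribution of actions in each state, are unchanged. The other twelve weights sum to at most $22$, so state $0$ now has probability at least $1-\varepsilon/2$. The conditional bounds therefore imply (i) and (ii). \qed

\end{document}
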